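# Bootstrapping Max Statistics Under Weak Variance Decay: A Short Proof of Near-Parametric Rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lopes, Lin and Müller showed that when the coordinate variances of high-dimensional data decay polynomially, however slowly, a partially standardized max statistic admits Gaussian and bootstrap approximations at the dimension-free rate $n^{-1/2+\delta}$. We give a short proof of both results in their full generality, including standardization exponents that tend to 1. The proof cites no multivariate central limit theorem, no Slepian-type comparison, and no anti-concentration inequality for maxima. Its inputs are the scalar Berry–Esseen theorem, Gaussian concentration, and the inequalities of Khintchine and Pinsker. Two of the three original correlation assumptions are not needed.

## 1. Introduction

Simultaneous inference for a high-dimensional mean often comes down to approximating the law of a statistic such as
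$$M=\max_{1\le j\le p}S_{n,j}/\sigma_j^{\tau_n}.$$
Here $S_n=n^{-1/2}\sum_{i=1}^n(X_i-\mathbb E X_i)$ is formed from i.i.d. vectors in $\mathbb R^p$, the $j$th coordinate has variance $\sigma_j^2$, and $\tau_n\in[0,1)$ sets the degree of standardization. The general theory of Chernozhukov, Chetverikov and Kato (2013, 2017) gave approximation errors of order $n^{-1/6}$, up to logarithmic factors in $p$ and $n$. Lopes, Lin and Müller (2020), hereafter LLM, found that polynomial decay of the variances improves this to $n^{-1/2+\delta}$, with no dependence on $p$.

Their proof shows that the maximum is very likely to be attained among $k=n^{o(1)}$ coordinates, and then works in dimension $k$. It draws on the multivariate Berry–Esseen theorem of Bentkus (2003), the normal comparison inequality of Li and Shao (2002), Nazarov's inequality, Rosenthal's inequality with sharp constants, and a covering argument. For fixed $\tau_n$, Lopes and Yao (2022) relaxed the correlation assumptions by means of a sharp lower-tail bound and the restricted invertibility principle. Near $n^{-1/2}$ rates are now known for unrestricted covariance matrices (Lopes and Masini, 2026; Chernozhukov, Chetverikov, Kato and Koike, 2026). Those theorems are considerably deeper, and since their bounds depend on $p$, they do not remove the need to reduce the dimension.

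This paper keeps the reduction to $k$ coordinates and replaces the machinery around it with three observations.

1. **The lower tail of a Gaussian maximum is controlled by a sum.** The event $\max_j g_j\le 1$ is the event $\sum_j(g_j-1)^+=0$. Ordinary Gaussian concentration for this sum gives an exponentially small bound.
2. **Boundaries can be treated one hyperplane at a time.** Powers of $k$ are harmless, so all anti-concentration can be done in dimension one. A single pass of Lindeberg's replacement argument, with no induction, then gives the multivariate approximation that we need.
3. **Estimating the $\sigma_j$ only rescales thresholds.** The cost is controlled by $|\Phi(\theta x)-\Phi(x)|\le|\log\theta|$, so no coupling of bootstrap statistics is required.

**Outline.** Section 2 lists the assumptions, Section 3 states the two theorems, and Section 4 concludes. Complete proofs are in Appendices A and B.

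**Notation.** We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $x^+=\max\{x,0\}$. The symbols $\vee$ and $\wedge$ denote maximum and minimum. For a random variable $\xi$, let $\|\xi\|_s=(\mathbb E|\xi|^s)^{1/s}$ and $\|\xi\|_{\psi_1}=\inf\{t>0:\mathbb E e^{|\xi|/t}\le2\}$. The standard normal density and distribution function are $\phi$ and $\Phi$. The Kolmogorov distance is $d_{\rm K}(U,V)=\sup_t|\mathbb P(U\le t)-\mathbb P(V\le t)|$, and an argument $U|X$ indicates the conditional law of $U$ given the data. Constants $c,C>0$ do not depend on $n$ and may change between occurrences. Finally, $a_n\lesssim b_n$ means that $a_n\le Cb_n$ for all large $n$.

## 2. Setting and preliminaries

The dimension $p$ and the law of the data may vary arbitrarily with $n$, subject to the two assumptions below.

**Assumption 2.1 (Data-generating model).** We have $X_i=\mu+\Sigma^{1/2}Z_i$ for $i\le n$, where $\mu\in\mathbb R^p$ and $\Sigma$ is positive semi-definite. The vectors $Z_i$ are i.i.d. with mean zero and identity covariance, and $\sup_{|u|=1}\|\langle u,Z_1\rangle\|_{\psi_1}\le c_0$ for a constant $c_0$.

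Label the coordinates so that $\sigma_1\ge\dots\ge\sigma_p$, and let $R$ be the correlation matrix of $X_1$. For a fixed $a\in(0,1/2)$, put
$$\ell_n=\big\lceil(1\vee\log(n)^3)\wedge p\big\rceil,\qquad k_n=\big\lceil(\ell_n\vee n^{1/\log(n)^a})\wedge p\big\rceil .$$
Thus $\ell_n\le k_n\le p$ and $k_n=n^{o(1)}$.

**Assumption 2.2 (Structural assumptions).**

(i) All $\sigma_j$ are positive, and there are constants $\alpha>0$, $c_1>0$ and $c_\circ\in(0,1)$ such that
$$\sigma_j\le c_1j^{-\alpha}\quad(k_n\le j\le p),\qquad \sigma_j\ge c_\circ j^{-\alpha}\quad(1\le j\le k_n).$$

(ii) There is a constant $C$ such that $\sum_{1\le i<j\le\ell_n}R_{ij}^+\le C\ell_n$.

**Remarks.** These are the assumptions of LLM with two conditions deleted. That paper also requires the correlations among the first $\ell_n$ coordinates to be bounded away from 1, and the matrix $(R_{ij}^+)_{i,j\le\ell_n}$ to be positive semi-definite.

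## 3. Main results

The following statements contain Theorems 3.1 and 3.2 of LLM.

### 3.1. Gaussian approximation

Let $\tilde M=\max_{j\le p}\tilde S_{n,j}/\sigma_j^{\tau_n}$, where $\tilde S_n\sim N(0,\Sigma)$.

**Theorem 3.1 (Gaussian approximation).** *Let Assumptions 2.1 and 2.2 hold, and let $\tau_n\in[0,1)$ satisfy $(1-\tau_n)\sqrt{\log n}\gtrsim1$. Then, for every fixed $\delta\in(0,1/2)$,*
$$d_{\rm K}(M,\tilde M)\ \lesssim\ \frac{k_n^{5/2}\log n}{\sqrt n}\ \lesssim\ n^{-1/2+\delta}.$$

### 3.2. Multiplier bootstrap approximation

Let $\hat\Sigma=\frac1n\sum_{i=1}^n(X_i-\bar X)(X_i-\bar X)^\top$, where $\bar X$ is the sample mean, and let $\hat\sigma_j^2=\hat\Sigma_{jj}$. Given the data, draw $S_n^\star\sim N(0,\hat\Sigma)$ and set
$$M^\star=\max_{1\le j\le p}S^\star_{n,j}/\hat\sigma_j^{\tau_n},$$
where a term with $\hat\sigma_j=0$ is read as 0.

**Theorem 3.2 (Bootstrap approximation).** *Under the conditions of Theorem 3.1, there is a constant $C$ such that, with probability at least $1-C/n$,*
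$$d_{\rm K}(M^\star|X,\tilde M)\ \le\ \frac{Ck_n^2\log(n)^{5/2}}{\sqrt n}.$$
*The right side is $O(n^{-1/2+\delta})$ for every fixed $\delta\in(0,1/2)$.*

**Remarks.** Both theorems follow from one localization inequality, (A.1), and a comparison of laws on the first $k_n$ coordinates. That comparison uses Lindeberg's method for Theorem 3.1 and Pinsker's inequality for Theorem 3.2. It needs only Assumption 2.1.

## 4. Conclusions

Variance decay confines the maximum to so few coordinates that union bounds over them do not affect the exponent in the rate. For this reason, the results of LLM follow from scalar normal approximation and basic Gaussian estimates. Appendix D shows that the same proof also gives the bootstrap theorem of Lopes and Yao (2022). We have not revisited the separate application of LLM to multinomial data.

# Supplementary Material

**Organization of appendices.** Appendices A and B prove Theorems 3.1 and 3.2. Appendix C states the four textbook results that they use, and Appendix D discusses related work.

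**General remarks and notation.** We may take $n$ to be large, since smaller values are covered by enlarging the constants. Drop the subscripts from $k_n,\ell_n,\tau_n$, and put
$$q=\log n,\qquad \beta=\alpha(1-\tau),\qquad w_j=\sigma_j^{1-\tau}.$$
The weights $w_j$ are non-increasing. The statistics $M,\tilde M,M^\star$ are the maxima of $w_jV_j$, $w_j\tilde V_j$, $w_jV_j^\star$ respectively, where
$$V_j=\frac{S_{n,j}}{\sigma_j},\qquad \tilde V_j=\frac{\tilde S_{n,j}}{\sigma_j},\qquad V_j^\star=\frac{S^\star_{n,j}}{\hat\sigma_j^{\tau}w_j}.$$
Write $M_k,\tilde M_k,M_k^\star$ for the maxima over $j\le k$. When $k<p$, write $N,\tilde N,N^\star$ for the maxima over $j>k$.

The vectors $u_j=\Sigma^{1/2}e_j/\sigma_j$ have unit length, and $(X_{i,j}-\mu_j)/\sigma_j=\langle u_j,Z_i\rangle$. Let the columns of $Q\in\mathbb R^{p\times r}$ be an orthonormal basis for the span of $u_1,\dots,u_k$, so that $r\le k$. Put $Y_i=Q^\top Z_i$ and $v_j=Q^\top u_j$ for $j\le k$. The $Y_i$ are i.i.d. with mean zero and identity covariance, and $\langle v_i,v_j\rangle=R_{ij}$. With $G\sim N(0,I_r)$, we have
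$$\frac{X_{i,j}-\mu_j}{\sigma_j}=\langle v_j,Y_i\rangle\quad(j\le k),\qquad (\tilde V_j)_{j\le k}\overset{d}{=}(\langle v_j,G\rangle)_{j\le k}.\tag{S.1}$$
Since the $v_j$ span $\mathbb R^r$, each $Y_i$ is determined by $X_i$.

Lastly, Assumption 2.1 and the inequality $x^s\le s^se^x$ for $x\ge0$ give
$$\|\langle u,Z_1\rangle\|_s\le 2c_0s\qquad(|u|=1,\ s\ge1).\tag{S.2}$$
The same bound holds for $Y_1$, because $Q$ preserves lengths.

## Appendix A. Proof of Theorem 3.1

*Proof.* For any random variables $U,U'$ and any $t\in\mathbb R$,
$$0\le \mathbb P(U\le t)-\mathbb P(U\vee U'\le t)\le\mathbb P(U<U')\le\mathbb P(U\le w_\ell)+\mathbb P(U'>w_\ell).$$
Also $\mathbb P(U\le w_\ell)\le \mathbb P(\tilde M_k\le w_\ell)+d_{\rm K}(U,\tilde M_k)$. The triangle inequality therefore gives
$$d_{\rm K}(U\vee U',\tilde M_k)\le 2d_{\rm K}(U,\tilde M_k)+\mathbb P(\tilde M_k\le w_\ell)+\mathbb P(U'>w_\ell).\tag{A.1}$$
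If $k<p$, apply this to the pairs $(M_k,N)$ and $(\tilde M_k,\tilde N)$. By Proposition A.1 below,
$$d_{\rm K}(M,\tilde M_k)\le 2d_{\rm K}(M_k,\tilde M_k)+\frac2n,\qquad d_{\rm K}(\tilde M,\tilde M_k)\le\frac2n.\tag{A.2}$$
If $k=p$, both bounds are trivial.

By (S.1), $\mathbb P(M_k\le t)$ and $\mathbb P(\tilde M_k\le t)$ are the probabilities that $n^{-1/2}\sum_iY_i$ and $G$ lie in the polyhedron
$$\{x\in\mathbb R^r:\langle v_j,x\rangle\le t/w_j\text{ for all }j\le k\}.$$
Proposition A.2 applies with $r\le k$, and with $\rho\lesssim1$ by (S.2). It gives $d_{\rm K}(M_k,\tilde M_k)\lesssim k^{5/2}\log(n)/\sqrt n$, and (A.2) completes the proof. ∎

**Proposition A.1.** *Suppose that the conditions of Theorem 3.1 hold and $k<p$. For large $n$:*

*(a) $\mathbb P(\tilde M_k\le w_\ell)\le 1/n$.*

*(b) Each of $\mathbb P(N>w_\ell)$, $\mathbb P(\tilde N>w_\ell)$ and $\mathbb P(N^\star>w_\ell)$ is at most $1/n^2$. The last probability is unconditional.*

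*Proof of part (a).* For $x\in\mathbb R^r$, let
$$F(x)=\sum_{j\le\ell}(\langle v_j,x\rangle-1)^+=\max_{J\subset\{1,\dots,\ell\}}\ \sum_{j\in J}(\langle v_j,x\rangle-1).$$
The gradient of the affine function indexed by $J$ has squared length
$$\sum_{i,j\in J}R_{ij}\ \le\ L^2:=\sum_{i,j\le\ell}R_{ij}^+,$$
so $F$ is $L$-Lipschitz. Moreover $\mathbb EF(G)=b\ell$, where $b=\int_1^\infty(z-1)\phi(z)\,dz>0$.

Since $w_j\ge w_\ell$ for $j\le\ell$, the event $\tilde M_k\le w_\ell$ forces $\tilde V_j\le1$ for all $j\le\ell$. Gaussian concentration (Lemma C.2) yields
$$\mathbb P(\tilde M_k\le w_\ell)\le\mathbb P(F(G)=0)\le\exp\Big(-\frac{b^2\ell^2}{2L^2}\Big).\tag{A.3}$$
Assumption 2.2(ii) gives $L^2\lesssim\ell$, and $k<p$ implies $\ell=\lceil q^3\rceil$. So the right side is at most $e^{-cq^3}\le1/n$. ∎

*Proof of part (b).* We first check that, uniformly in $j$,
$$\|V_j\|_q\vee\|\tilde V_j\|_q\vee\|V_j^\star\|_q\le Cq^{3/2}.$$
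For $V_j$ this follows from Lemma C.3 and (S.2). For the standard normal variable $\tilde V_j$, we have $\|\tilde V_j\|_q\le\sqrt q$. Given $X$, the variable $V_j^\star$ is centered normal with standard deviation $(\hat\sigma_j/\sigma_j)^{1-\tau}\le1+\hat\sigma_j/\sigma_j$. Hence $\|V_j^\star\|_q\le\sqrt q\,(1+\|\hat\sigma_j/\sigma_j\|_q)$, and it suffices to note that
$$\|\hat\sigma_j/\sigma_j\|_q^2\le\Big\|\frac1n\sum_{i=1}^n\langle u_j,Z_i\rangle^2\Big\|_{q/2}\le\|\langle u_j,Z_1\rangle\|_q^2\le Cq^2.$$

Next, $\beta\gtrsim q^{-1/2}$ implies $\beta q\ge2$, and so $\sum_{j>k}j^{-\beta q}\le k^{1-\beta q}\le e^qk^{-\beta q}$, using $k\le n$. Assumption 2.2(i) gives $w_j/w_\ell\le C(\ell/j)^\beta$ for $j>k$. By a union bound and Markov's inequality, each of the three probabilities is at most
$$\sum_{j>k}\big(Cq^{3/2}w_j/w_\ell\big)^q\le\big(Cq^{3/2}(\ell/k)^\beta\big)^q.\tag{A.4}$$
Since $k<p$, we have $\log k\ge q^{1-a}$ and $\ell=\lceil q^3\rceil$. Thus $(\ell/k)^\beta\le\exp(-cq^{1/2-a})$, which decays faster than any power of $q$ because $a<1/2$. The right side of (A.4) is therefore at most $e^{-2q}=n^{-2}$. ∎

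**Proposition A.2.** *Let $n\ge2$, and let $Y_1,\dots,Y_n\in\mathbb R^r$ be i.i.d. with mean zero and identity covariance. Suppose that $\mathbb E|\langle u,Y_1\rangle|^3\le\rho$ for every unit vector $u$. Let*
$$A=\{x:\langle v_j,x\rangle\le t_j\text{ for all }j\le k\},$$
*where the $v_j$ are any unit vectors and the $t_j$ are any real numbers. Then, for $G\sim N(0,I_r)$ and an absolute constant $C$,*
$$\Big|\mathbb P\Big(\frac1{\sqrt n}\sum_{i=1}^nY_i\in A\Big)-\mathbb P(G\in A)\Big|\le\frac{C\rho^2k\,r^{3/2}\log n}{\sqrt n}.$$

*Proof.* All constants in this proof are absolute, and $\rho\ge1$ by Jensen's inequality. Put $U_m=Y_1+\dots+Y_m$, with $U_0=0$, and take $G$ independent of the $Y_i$. After rescaling the $t_j$, it suffices to compare $\mathbb P(U_n\in A)$ with $\mathbb P(\sqrt nG\in A)$. For $s\ge1$, define
$$f_s(x)=\mathbb P(x+sG\in A),\qquad h_s(x)=\sum_{j=1}^k\exp\Big(-\frac{(\langle v_j,x\rangle-t_j)^2}{4s^2}\Big).$$
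The function $f_s$ is smooth, with bounded derivatives of every order.

*Step 1: $f_s$ is nearly flat away from the $k$ hyperplanes.* Fix $x$, and let $D=1_A(x+sG)-1_A(x)$. If $D\ne0$, then $s|\langle v_j,G\rangle|\ge|\langle v_j,x\rangle-t_j|$ for some $j$. The normal tail bound gives
$$\mathbb ED^2\le2\sum_{j=1}^k\exp\Big(-\frac{(\langle v_j,x\rangle-t_j)^2}{2s^2}\Big)\le2h_s(x)^2.$$
Let $H(z)=z^3-3z$, which has mean 0 and variance 6 under $N(0,1)$. Differentiating the Gaussian density three times along a unit vector $u$ shows that
$$\partial_u^3f_s(x)=s^{-3}\,\mathbb E\big[1_A(x+sG)H(\langle u,G\rangle)\big]=s^{-3}\,\mathbb E\big[D\,H(\langle u,G\rangle)\big].$$
Also $f_s(x)-1_A(x)=\mathbb ED$. By Cauchy–Schwarz, for all $x,y\in\mathbb R^r$,
$$|f_s(x)-1_A(x)|\le2h_s(x),\qquad|\partial_y^3f_s(x)|\le4|y|^3s^{-3}h_s(x).\tag{A.5}$$

*Step 2: the partial sums are rarely near a hyperplane.* We claim that if $0\le m\le n$, $s\ge1$ and $m+s^2\ge n$, then
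$$\sup_{y\in\mathbb R^r}\mathbb Eh_s(U_m+y)\le C\rho ks/\sqrt n.\tag{A.6}$$
If $s^2\ge n/2$, this follows from $h_s\le k$. Otherwise $m\ge n/2$. The $j$th term of $h_s(U_m+y)$ has the form $g(\langle v_j,U_m\rangle)$, where $g\ge0$, $\int g=2\sqrt\pi s$ and $\int|g'|=2$. Its expectation would be at most $\sqrt2s/\sqrt m$ if $\langle v_j,U_m\rangle$ were $N(0,m)$. By integration by parts and the scalar Berry–Esseen theorem (Lemma C.1), the actual expectation differs from the Gaussian one by at most $C\rho/\sqrt m$. Summing over $j$ proves (A.6).

*Step 3: replacement.* Let $P_m=\mathbb Ef_{\sqrt{n+1-m}}(U_m)$ for $0\le m\le n$. Fix $m<n$ and put $s=\sqrt{n-m}$. Since $f_{\sqrt{s^2+1}}(x)=\mathbb Ef_s(x+G)$,
$$P_{m+1}-P_m=\mathbb Ef_s(U_m+Y_{m+1})-\mathbb Ef_s(U_m+G).$$
Expand both terms about $U_m$. The terms of order at most two cancel, because the two increments are independent of $U_m$ and have the same mean and covariance. For a fixed increment $y$, the remainder is
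$$\frac12\int_0^1(1-\theta)^2\,\partial_y^3f_s(U_m+\theta y)\,d\theta .$$
By (A.5) and (A.6), its expected absolute value is at most $C\rho k|y|^3/(s^2\sqrt n)$. The inequality $|y|^3\le r^{1/2}\sum_{l=1}^r|y_l|^3$ gives $\mathbb E|Y_1|^3+\mathbb E|G|^3\le C\rho r^{3/2}$. Integrating over the increments and summing over $m$, we obtain
$$|P_n-P_0|\le\frac{C\rho^2k\,r^{3/2}}{\sqrt n}\sum_{m=0}^{n-1}\frac1{n-m}\le\frac{C\rho^2k\,r^{3/2}\log n}{\sqrt n}.$$

Finally, $P_n=\mathbb Ef_1(U_n)$ is within $C\rho k/\sqrt n$ of $\mathbb P(U_n\in A)$, by (A.5) and (A.6). The same statement for Gaussian summands shows that $P_0=\mathbb Ef_1(\sqrt nG)$ is within $Ck/\sqrt n$ of $\mathbb P(\sqrt nG\in A)$. ∎

## Appendix B. Proof of Theorem 3.2

*Proof.* If $k<p$, then Proposition A.1(b) and Markov's inequality show that $\mathbb P(N^\star>w_\ell\,|\,X)\le1/n$ with probability at least $1-1/n$. On this event, apply (A.1) to $(M_k^\star,N^\star)$ conditionally on $X$. With Proposition A.1(a) and the second bound in (A.2), this gives
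$$d_{\rm K}(M^\star|X,\tilde M)\le2d_{\rm K}(M_k^\star|X,\tilde M_k)+\frac4n.$$
If $k=p$, this bound is trivial. The next proposition completes the proof. ∎

**Proposition B.1.** *Under Assumption 2.1, for large $n$ and with probability at least $1-1/n$,*
$$d_{\rm K}(M_k^\star|X,\tilde M_k)\le Ck^2q^{5/2}/\sqrt n.$$

*Proof.* Let $W=\frac1n\sum_iY_iY_i^\top-\bar Y\bar Y^\top$ and $\Delta=\|W-I_r\|_F$. We first show that
$$d_{\rm K}(M_k^\star|X,\tilde M_k)\le2k\Delta.\tag{B.1}$$
We may assume $\Delta\le1/2$, since otherwise the right side exceeds 1.

By (S.1), $\hat\Sigma_{ij}/(\sigma_i\sigma_j)=v_i^\top Wv_j$ for $i,j\le k$. In particular $|\hat\sigma_j^2/\sigma_j^2-1|\le\Delta$, and so $\theta_j=(\hat\sigma_j/\sigma_j)^\tau$ satisfies $|\log\theta_j|\le\Delta$. Fix $t$ and put $t_j=t/w_j$. If $G^\star\sim N(0,W)$ given $X$, then
$$\mathbb P(M_k^\star\le t\,|\,X)=\mathbb P\big(\langle v_j,G^\star\rangle\le\theta_jt_j\text{ for all }j\le k\,\big|\,X\big).$$
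Two changes turn this probability into $\mathbb P(\tilde M_k\le t)$.

First, replace $G^\star$ by a vector $G\sim N(0,I_r)$ independent of $X$. The eigenvalues $\lambda_l$ of $W-I_r$ lie in $[-1/2,1/2]$, where $\lambda-\log(1+\lambda)\le\lambda^2$. Hence
$${\rm KL}\big(N(0,W)\,\|\,N(0,I_r)\big)=\frac12\sum_{l=1}^r\big(\lambda_l-\log(1+\lambda_l)\big)\le\frac{\Delta^2}2.$$
By Pinsker's inequality (Lemma C.4), the probability changes by at most $\Delta/2$.

Second, replace each $\theta_j$ by 1. A union bound shows that the probability changes by at most
$$\sum_{j=1}^k|\Phi(\theta_jt_j)-\Phi(t_j)|\le\sup_z|z\phi(z)|\sum_{j=1}^k|\log\theta_j|\le k\Delta,$$
where we applied the mean value theorem to $x\mapsto\Phi(e^xt_j)$. This proves (B.1).

It remains to bound $\Delta$. By (S.2) and Cauchy–Schwarz, each entry of $Y_1Y_1^\top-I_r$ has $L^q$ norm at most $Cq^2$, and these entries are centered. Lemma C.3 then bounds the $L^q$ norm of each entry of $\frac1n\sum_iY_iY_i^\top-I_r$ by $Cq^{5/2}/\sqrt n$. It also bounds the $L^{2q}$ norm of each entry of $\bar Y$ by $Cq^{3/2}/\sqrt n$. Applying the triangle inequality in $L^{q/2}$ to the $r^2$ squared entries of $W-I_r$ gives
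$$\|\Delta\|_q\le Cr\Big(\frac{q^{5/2}}{\sqrt n}+\frac{q^3}n\Big)\le\frac{Ckq^{5/2}}{\sqrt n}.$$
Since $\mathbb P(\Delta>e\|\Delta\|_q)\le e^{-q}=1/n$, the result follows from (B.1). ∎

## Appendix C. Background results

**Lemma C.1 (Berry–Esseen; Feller, 1971, Section XVI.5).** *If $\xi_1,\dots,\xi_m$ are i.i.d. real random variables with mean 0 and variance 1, then*
$$\sup_t\Big|\mathbb P\Big(\frac1{\sqrt m}\sum_{i=1}^m\xi_i\le t\Big)-\Phi(t)\Big|\le\frac{3\,\mathbb E|\xi_1|^3}{\sqrt m}.$$

**Lemma C.2 (Gaussian concentration; Boucheron, Lugosi and Massart, 2013, Theorem 5.6).** *If $F:\mathbb R^r\to\mathbb R$ is $L$-Lipschitz and $G\sim N(0,I_r)$, then $\mathbb P(F(G)\le\mathbb EF(G)-t)\le e^{-t^2/(2L^2)}$ for all $t>0$.*

**Lemma C.3 (Khintchine-type moment bound).** *If $\xi_1,\dots,\xi_n$ are i.i.d. and centered, and $s\ge2$, then $\|n^{-1/2}\sum_i\xi_i\|_s\le2\sqrt s\,\|\xi_1\|_s$.*

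Indeed, symmetrization and Khintchine's inequality give $\|\sum_i\xi_i\|_s\le2\sqrt s\,\|\sum_i\xi_i^2\|_{s/2}^{1/2}$, and the triangle inequality gives $\|\sum_i\xi_i^2\|_{s/2}\le n\|\xi_1\|_s^2$.

**Lemma C.4 (Pinsker; Boucheron, Lugosi and Massart, 2013, Theorem 4.19).** *For probability measures $P,P'$ and any event $E$, we have $|P(E)-P'(E)|\le\sqrt{{\rm KL}(P\|P')/2}$.*

## Appendix D. Related work

**Origins of the ideas.** The localization of the maximum is due to LLM. So are the use of moments of order $\log n$ for the remaining coordinates and the passage to an isotropic vector in $\mathbb R^r$. The Pinsker step also appears there, adapted from Spokoiny and Zhilova (2015).

Proposition A.2 is weaker than the theorem of Bentkus (2003), and its merit is its short proof. Using the Gaussian summands in Lindeberg's method as a source of smoothing goes back to Bergström (1944); see also Bolthausen (1982) and Lopes (2022). Such arguments usually control boundary probabilities by induction on the sample size, although Aronow and Lopatto (2026) and Chernozhukov et al. (2026) use direct estimates. Treating half-spaces one at a time is a familiar device in work on invariance principles, as in Gopalan, O'Donnell, Wu and Zuckerman (2010).

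For the lower tail, LLM use the inequality of Li and Shao (2002). Lopes and Yao (2022) combine Slepian's lemma with restricted invertibility, and Liu and Lopes (2024) rely on their bound. Lopes and Yao point out that Gaussian concentration is too weak when applied to the maximum itself. Proposition A.1(a) applies it instead to a function with mean of order $\ell$ and Lipschitz constant $O(\sqrt\ell)$.

**Other choices of $\ell$ and $k$.** The definitions of $\ell$ and $k$, and Assumption 2.2, enter the error bounds only through Proposition A.1. Suppose that $\tau$ is fixed and $\sigma_j$ is of exact order $j^{-\alpha}$ for all $j\le p$. For $\ell\le\sqrt n$, the choice $k=p\wedge\lceil\ell q^{3/\beta}\rceil$ gives either $k=p$ or $(\ell/k)^\beta\le q^{-3}$, which suffices in (A.4). This has two consequences.

First, under Assumption 2.2(ii) we may take $\ell=\ell_n$. Both approximation errors are then at most $n^{-1/2}$ times a fixed power of $\log n$.

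Second, Lopes and Yao (2022) replace Assumption 2.2(ii) by $\sum_{i,j\le\ell}R_{ij}^2\lesssim\ell^{2-\delta}$, where $\ell=\lceil n^{\delta/\kappa}\wedge p\rceil$ and $\kappa=4\vee3\beta$. Cauchy–Schwarz then gives $L^2\lesssim\ell^{2-\delta/2}$, so (A.3) is at most $1/n$ when $k<p$. Both errors are at most $n^{-1/2+5\delta/8}$ times a fixed power of $\log n$, which recovers their bootstrap theorem.
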